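\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Algebraic extension of mappings preserving $(p,p)$-forms]
{Algebraic extension of holomorphic mappings preserving volume forms
and $(p,p)$-forms in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H02, 32M15, 32D15, 14P20}
\keywords{Volume-preserving map, invariant $(p,p)$-form, bounded
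symmetric domain, Nash metric, algebraic extension}

\maketitle

\section{Introduction and results}\label{int}

A classical theorem of {\sc Calabi} \cite{Ca53} says that a local
holomorphic isometry from a simply connected real-analytic K\"ahler
manifold into a complex space form is the restriction of a global one.
Between bounded symmetric domains more is true: by a theorem of
{\sc Mok} \cite{Mo12}, a local holomorphic isometry extends to a proper
map with algebraic graph. Both proofs begin by integrating the identity
between the metrics to an identity between their potentials. This step
is not available for a map that only preserves volume, for which the
condition is an equation of Monge-Amp\`ere type. In this paper we show
that, for maps into bounded symmetric domains, both extension theorems
nevertheless hold for volume forms, and for all powers of the K\"ahler
form, in every codimension.

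Let $U$ be a connected open subset of an $n$-dimensional complex manifold,
let $1\le p\le n$, and let $\Omega_j\subset\C^{N_j}$, $1\le j\le m$, be
domains with Hermitian forms $\omega_j$. We study holomorphic maps
\[
F=(F_1,\ldots,F_m)\colon U\to\Omega:=\Omega_1\times\cdots\times\Omega_m
\]
satisfying
\begin{equation}\label{eq}
\sum_{j=1}^m\lambda_j\,F_j^*\omega_j^p=\eta,
\end{equation}
where the positive weights $\lambda_j$ and the real $(p,p)$-form $\eta$
are given. A component of rank less than $p$ drops out of (\ref{eq}).
We therefore assume throughout that {\em each $F_j$ has generic rank at
least $p$}.

For $p=1$ and $p=n$, equation (\ref{eq}) arises in the work of
{\sc Clozel-Ullmo} \cite{CU03} on modular correspondences. The problem of
understanding its solutions for general $p$ was posed by {\sc Mok}
\cite[Problem 5.3.1]{Mo11} and taken up for targets of arbitrary
dimension by {\sc Yuan} \cite{Yu17}. It consists of an extension problem
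and a rigidity problem. Our first result settles the extension problem.
Bounded symmetric domains, which may be reducible, are taken in their
Harish-Chandra realizations, and a holomorphic map is called
{\em algebraic} if its components are algebraic over the field of rational
functions.

\begin{Thm}\label{sym}
Let $D\subset\C^n$ and $\Omega_1,\ldots,\Omega_m$ be bounded symmetric
domains with invariant K\"ahler forms $\omega_D,\omega_1,\ldots,\omega_m$.
Let $U\subset D$, and let $F\colon U\to\Omega$ satisfy {\rm(\ref{eq})}
with $\eta=\omega_D^p$ and constants $\lambda_j>0$. Then $F$ is algebraic
and extends to a proper holomorphic map $D\to\Omega$.
\end{Thm}

For $p=1$ this is due to {\sc Mok} \cite{Mo12} and
{\sc Chan-Xiao-Yuan} \cite{CXY17}. The case where $p=n$ and
$D=\Omega_1=\cdots=\Omega_m$ is irreducible is due to {\sc Mok-Ng}
\cite{MN12}. {\sc Chan-Yuan} \cite{CY25} treated a single map when $p<n$
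or $p=n=N_1$, by showing that it is an isometry up to a constant; their
theorem leaves out the case $p=n<N_1$. {\sc Yuan} \cite{Yu17} proved
algebraicity for irreducible domains when $p$ exceeds the null dimensions
of their bisectional curvatures, which covers maps between balls. That
hypothesis makes the unit sphere bundles of $p$-vectors strongly
pseudoconvex, so that {\sc Huang}'s algebraicity theorem \cite{Hu94}
applies. Without it these bundles may contain complex curves. For a single
volume-preserving map into a domain of null dimension at least $n$,
Theorem~\ref{sym} is already new, as far as we know. For related
results and history, see \cite{FHX20,Ch25,Yu26}.

In top degree the conclusion cannot be strengthened to rigidity.
Example~\ref{siegel} gives, for every irreducible $D$ of rank at least two,
a volume-preserving map that is not an isometry up to a constant.
Example~\ref{root} shows that $F$ need not be rational even for such $D$.
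We do not decide whether volume-preserving maps from a ball of dimension
$n\ge2$ into domains of higher rank must be isometries up to constants.

Algebraicity turns out to depend neither on symmetry nor on curvature.
Call $(\Omega_j,\omega_j)$ {\em admissible} if $\Omega_j$ is a bounded
semialgebraic domain and $\omega_j$ is a complete Hermitian metric with
Nash coefficients that dominates a positive multiple of the Euclidean
metric. We prove:

\begin{Thm}\label{alg}
Let each $(\Omega_j,\omega_j)$ be admissible, let $U\subset\C^n$, and let
$F\colon U\to\Omega$ satisfy {\rm(\ref{eq})}, where the $\lambda_j$ are
positive Nash functions and $\eta$ has Nash coefficients. Then $F$ is
algebraic.
\end{Thm}

Nash weights were considered by {\sc Yuan-Zhang} \cite{YZ12} for
isometries between balls. Example~\ref{sharp} shows that boundedness,
completeness, the lower bound on the metric and the positivity of the
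weights are all needed. Since the Bergman metric of a bounded domain
dominates the Carath\'eodory metric, we obtain:

\begin{Cor}\label{berg}
Let $D\subset\C^n$ and $\Omega_1,\ldots,\Omega_m$ be bounded domains with
algebraic Bergman kernels, equipped with their Bergman metrics. Assume
that each $\Omega_j$ is semialgebraic and complete. Then every local
solution of {\rm(\ref{eq})} with $\eta=\omega_D^p$ and constants
$\lambda_j>0$ is algebraic.
\end{Cor}

If the targets are symmetric, the source data need only be real-analytic
for $F$ to extend. This gives the analog of Calabi's theorem:

\begin{Thm}\label{ext}
Let $X$ be a simply connected complex manifold carrying a real-analytic
real $(p,p)$-form $\eta$ and positive real-analytic functions
$\lambda_j$. Let the $\Omega_j$ be bounded symmetric domains with
invariant K\"ahler forms $\omega_j$. Then every solution
$F\colon U\to\Omega$ of {\rm(\ref{eq})} with $U\subset X$ extends to a
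holomorphic map $X\to\Omega$.
\end{Thm}

By results of {\sc Umehara} \cite{Um87}, {\sc Di Scala-Loi} \cite{DL10}
and {\sc Huang-Yuan} \cite{HY15}, Hermitian symmetric spaces of different
types have no common K\"ahler submanifold. When one of the two spaces is a
bounded domain, they cannot even induce the same volume form:

\begin{Thm}\label{rel}
Let $(\Omega,\omega)$ be admissible and let $\beta$ be a real
$(p,p)$-form with Nash coefficients on all of $\C^q$. If
$F\colon U\to\Omega$ and $G\colon U\to\C^q$ are holomorphic and $F$ has
generic rank at least $p$, then $F^*\omega^p\not\equiv G^*\beta$.
\end{Thm}

Here $\beta$ can be the $p$-th power of a flat metric of any signature,
of a Fubini-Study metric in an affine chart, or of an invariant K\"ahler
metric on the big cell of a flag manifold. For symmetric $\Omega$, cases
in which $F$ or $G$ is the identity were obtained in \cite{CY25,Ch25}.

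All these results are deduced in \S\ref{general} from one statement, in
which the field over which $F$ is algebraic can be chosen. Let
$B\subset\C^n$ be a domain containing $U$, and let $k$ be a field of
meromorphic functions on $B$ that contains $\C$ and is stable under the
derivatives $\pa_i=\pa/\pa z_i$. Write $U^*=\{\bar z:z\in U\}$. Denote by
$\cA(k)$ the set of real-valued real-analytic functions $a$ on $B$ such
that $a(z)=\tilde a(z,\bar z)$ on $U$, where $\tilde a$ is holomorphic on
$U\times U^*$ and every $\tilde a(\cdot,\zeta)$, $\zeta\in U^*$, is the
restriction of an element of $k$.

\begin{Thm}\label{main}
Let each $(\Omega_j,\omega_j)$ be admissible, let $\lambda_j\in\cA(k)$ be
positive on $B$, and let $\eta$ be a linear combination of constant real
$(p,p)$-forms with coefficients in $\cA(k)$. Assume that
$F\colon U\to\Omega$ satisfies
\begin{equation}\label{eqG}
\sum_{j=1}^m\lambda_j\,F_j^*\omega_j^p=\eta+G^*\beta,
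\end{equation}
with $G$ and $\beta$ as in Theorem~{\rm\ref{rel}}. Then:
\begin{enumerate}
\item[(i)] the components of $F$ are algebraic over $k$;
\item[(ii)] if $\beta=0$, there are a nowhere dense analytic set
$E\subset B$, a connected finite covering $\pi\colon Z\to B\setminus E$
and a holomorphic map $f\colon Z\to\Omega$ such that $f\circ\iota=F$ for a
section $\iota$ of $\pi$ over some nonempty open subset of $U\setminus E$.
\end{enumerate}
\end{Thm}

The proof takes place on the Zariski closure over $k$ of the graph of a
jet of $(F,G)$. Equation (\ref{eqG}) passes to this closure by a minimal
polynomial argument that we take from {\sc Meylan-Mir-Zaitsev}
\cite[\S6]{MMZ03}; related uses of transcendence bases appear in
\cite{CMS99,HY15}. If $F$ is transcendental, the closure is unbounded and
must leave $\Omega$. The main point is that it cannot: equation
(\ref{eqG}) and completeness make the set of exit points invariant under
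differentiation in $z$, and a Wronskian then vanishes there. For maps into
balls that are already known to be algebraic, the growth of the metric was
used to keep branches inside the target in \cite[\S4]{Yu17}.
In \S\ref{two} we prove an inequality that excludes branching for
symmetric targets. The closure is constructed in \S\ref{Zar}, and
Theorem~\ref{main} is proved in \S\ref{proofmain}.

\section{Preliminaries and examples}

\subsection{Nash functions and $(p,p)$-forms}
A real-analytic function $b$ on a domain in $\C^M$ is a {\em Nash
function} if $P(x,\bar x,b(x))\equiv0$ for some nonzero polynomial $P$.
Its polarization $\tilde b$, defined near the diagonal by
$\tilde b(x,\bar x)=b(x)$, is then an algebraic holomorphic function. We
often use the fact that a function of two variables in a connected complex
manifold, holomorphic in the first and antiholomorphic in the second,
vanishes identically if it vanishes on an open piece of the diagonal.

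For a real $(p,p)$-form $\alpha$ and a $p$-tuple
$\xi=(\xi_1,\ldots,\xi_p)$ of $(1,0)$-vectors, let $\alpha[\xi]$ be the
real number obtained by evaluating $\alpha$ on
$(\xi_1,\bar\xi_1,\ldots,\xi_p,\bar\xi_p)$, with the normalization
\[
\omega^p[\xi]=\det\big(h(\xi_a,\xi_b)\big)_{1\le a,b\le p}
\]
for a Hermitian metric $h$ with form $\omega$. For a linear map $v$ we set
$v\xi=(v\xi_1,\ldots,v\xi_p)$.

\begin{Lem}\label{lin}
Let $h$ be a Hermitian inner product on $\C^N$ with form $\omega$, such
that $h(w,w)\ge c|w|^2$, $c>0$. Let $v\colon\C^n\to\C^N$ be a linear map
whose $p$-th largest Euclidean singular value is at least $\varepsilon>0$.
If $\omega^p[v\xi]\le C$ for all orthonormal $p$-tuples $\xi$, then
$h(ve,ve)\le C(c\varepsilon^2)^{1-p}$ for all unit vectors $e$.
\end{Lem}

\begin{proof}
Let $\mu_1\ge\cdots\ge\mu_n$ be the eigenvalues of $v^*h$. Taking
eigenvectors for $\xi$ gives $\mu_1\cdots\mu_p\le C$, and the min-max
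principle gives $\mu_p\ge c\varepsilon^2$.
\end{proof}

\subsection{Bounded symmetric domains}\label{bsd}
We recall the following facts from \cite[\S\S2--4]{Lo77}. A bounded
symmetric domain $\Omega$ in its Harish-Chandra realization is convex,
circled and semialgebraic. The Bergman kernels $\cK_l$ of its irreducible
factors are rational and have no zeros. A K\"ahler metric $h$ that is
invariant under the identity component of the automorphism group has a
potential $\Phi(y,y)$, where
\[
\Phi(y,y')=\sum_l c_l\log\cK_l(y_l,y_l'),\qquad c_l>0,
\]
is holomorphic in $y\in\Omega$ and antiholomorphic in $y'\in\Omega$. One
has $h_y(v,w)=h_0(\cB(y,y)^{-1}v,w)$, where $\cB$ is the Bergman operator.
On an irreducible factor, let $y=\sum_{a=1}^r s_ae_a$, $0<s_a<1$, be the
spectral decomposition and put $s_0=0$. Then $\cB(y,y)$ acts on the
mutually orthogonal Peirce spaces $V_{ab}$, $0\le a\le b\le r$, as
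$(1-s_a^2)(1-s_b^2)$. Moreover, $e_a\in V_{aa}$, and $\max s_a\to1$ at the
boundary. Applying this to each factor, we get:
\begin{enumerate}
\item[(S1)] $h_y\ge h_0$, and the kernel $V_y$ of $h_y-h_0$ is
$h_0$-orthogonal to $y$;
\item[(S2)] the largest eigenvalue of $h_y$ tends to infinity as
$y\to\pa\Omega$.
\end{enumerate}
In particular, $\Omega$ with the metric $h$ is admissible.

\subsection{Examples}
The first example shows that a volume-preserving map between irreducible
bounded symmetric domains of rank at least two need not be totally
geodesic.

\begin{Exa}\label{siegel}
Let $\mathbb H_g$ be the Siegel space of symmetric $g\times g$ matrices
$\tau$ with $Y=\im\tau>0$, and let
$\omega_{\mathbb H_g}=-i\pa\bar\pa\log\det Y$. The Cayley transform
identifies it birationally with a bounded symmetric domain. For $g\ge2$
and $n=g(g+1)/2$, define
\[
F\colon\mathbb H_g\to\mathbb H_{g+1},\qquad
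F(\tau)=\begin{pmatrix}\tau&0\\0&\tau_{11}\end{pmatrix}.
\]
Then $F^*\omega_{\mathbb H_{g+1}}=\omega_{\mathbb H_g}+\vartheta$, where
$\vartheta=\tau_{11}^*\omega_{\mathbb H_1}$ has rank one. Write a tangent
vector as $Y^{1/2}SY^{1/2}$, and let $u$ be the unit vector in the
direction of the first column of $Y^{1/2}$. Its lengths for
$\omega_{\mathbb H_g}$ and $\vartheta$ are $\|S\|/2$ and $|u^tSu|/2$
respectively, where $\|\cdot\|$ is the Hilbert-Schmidt norm. The maximum
of $|u^tSu|/\|S\|$ is $1$. Hence the eigenvalues of
$F^*\omega_{\mathbb H_{g+1}}$ relative to $\omega_{\mathbb H_g}$ are
$2,1,\ldots,1$, and
\[
F^*\omega_{\mathbb H_{g+1}}^n=2\,\omega_{\mathbb H_g}^n.
\]
The map $F$ is not an isometry up to a constant. As $\mathbb H_g$ is
irreducible, $F$ is not totally geodesic.

More generally, let $D$ be irreducible of rank at least two, and let
$\rho\colon D\to D'$ be the canonical projection onto a proper boundary
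component of positive dimension. It is holomorphic and equivariant under a
parabolic subgroup that is transitive on $D$ (see
\cite[Chapter~III]{AMRT}). Thus $({\rm id},\rho)\colon D\to D\times D'$
multiplies volume by a constant, while $\rho^*\omega_{D'}$ is nonzero and
degenerate.
\end{Exa}

\begin{Exa}\label{root}
Mok's square root embedding \cite{Mo12} has the components
$\sigma_1(t)=\sqrt t$ and $\sigma_2(t)=i\sqrt t$, $t\in\mathbb H_1$. Since
$2\im\sigma_1\im\sigma_2=\im t$, we have
$\sigma_1^*\omega_{\mathbb H_1}+\sigma_2^*\omega_{\mathbb H_1}
=\omega_{\mathbb H_1}$. Define $F_j$ by replacing the last diagonal entry
of $F(\tau)$ in Example~\ref{siegel} with $\sigma_j(\tau_{11})$. A form of
rank one has square zero, so
\[
F_1^*\omega_{\mathbb H_{g+1}}^n+F_2^*\omega_{\mathbb H_{g+1}}^n
=2\,\omega_{\mathbb H_g}^n+n\,\vartheta\wedge\omega_{\mathbb H_g}^{n-1}
=3\,\omega_{\mathbb H_g}^n.
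\]
Neither $F_1$ nor $F_2$ is rational.
\end{Exa}

The last example concerns the hypotheses of Theorem~\ref{alg}.

\begin{Exa}\label{sharp}
Near $0\in\C$, the map $\log(1+z)$ pulls the Euclidean metric back to a
Nash metric. Taking $\C$ or the unit disc as the target shows that
boundedness and completeness are needed. With weights $1$ and $-1$, any
pair $F_1=F_2$ solves (\ref{eq}) for $\eta=0$. Finally, on the unit ball
in $\C^2$, let $\omega_0=i\pa\bar\pa|y|^2$, $r=1-|y|^2$ and
\[
\omega=(r^4+|y|^2)^{-1/2}
\big(r^2\omega_0+r^{-2}\,i\pa r\wedge\bar\pa r\big).
\]
This is a complete Nash metric with $\omega^2=\omega_0^2$, so the germ
$F(z)=(z_1,z_2+\sin z_1)$ at $0$ satisfies $F^*\omega^2=\omega_0^2$. Only
the lower bound on the metric fails here.
\end{Exa}

\section{A two-point inequality and its application}\label{two}

Let $\Omega\subset\C^N$ and $\Phi$ be as in \S\ref{bsd}. The mixed Hessian
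$\pa_y\bar\pa_{y'}\Phi(y,y')$ is a sesquilinear form on $\C^N$. We denote
by $H_{y,y'}$ the form that it induces on $\Lambda^p\C^N$ by taking
determinants.

\begin{Lem}\label{twopoint}
Let $y',y''\in\Omega$, $W'=v_1\wedge\cdots\wedge v_p$ and
$W''\in\Lambda^p\C^N$. Then
\[
\kappa:=H_{y',y'}(W',W')+H_{y'',y''}(W'',W'')
-2\re H_{y',y''}(W',W'')\ge0.
\]
If $\kappa=0$ and $W'\ne0$, then the differential at $y'$ of
$\Phi(\cdot,y'')-\Phi(\cdot,y')$ annihilates $v_1,\ldots,v_p$.
\end{Lem}

\begin{proof}
An automorphism in the identity component changes $\Phi(y,y')$ by a term
$\chi(y)+\ov{\chi(y')}$ with $\chi$ holomorphic. Neither assertion is
affected, so we may assume that $y'=0$. As $\Omega$ is circled, each term
in the Taylor series of $\Phi$ at $(0,0)$ has the same degree in the two
variables. Consequently $H_{0,y''}=H_{0,0}$, and the differential in the
statement is $h_0(\cdot,y'')$. We obtain
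\[
\kappa=H_{0,0}(W'-W'',W'-W'')+(H_{y'',y''}-H_{0,0})(W'',W'').
\]
Diagonalize $h_{y''}$ with respect to $h_0$. By (S1), the form
$H_{y'',y''}-H_{0,0}$ is positive semidefinite with kernel
$\Lambda^pV_{y''}$. Hence $\kappa\ge0$, and $\kappa=0$ implies
$W'=W''\in\Lambda^pV_{y''}$. If $W'\ne0$, each $v_a$ then lies in
$V_{y''}$, and $h_0(v_a,y'')=0$ by (S1).
\end{proof}

\begin{Pro}\label{single}
Let the $\Omega_j$ be bounded symmetric domains with invariant K\"ahler
forms. Let $B\subset\C^n$ be a ball, and assume that the positive
functions $\lambda_j$ and the coefficients of $\eta$ have holomorphic
polarizations on $B\times B^*$. Let $E\subset B$ be a nowhere dense
analytic set and $\pi\colon Z\to B\setminus E$ a connected covering. Let
$f\colon Z\to\Omega$ be a holomorphic map such that each $f_j$ has generic
rank at least $p$ and
$\sum_j(\lambda_j\circ\pi)f_j^*\omega_j^p=\pi^*\eta$. Then $f=F\circ\pi$
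for a holomorphic map $F\colon B\to\Omega$.
\end{Pro}

\begin{proof}
We use $\pi$ as local coordinates on $Z$, and write $\Phi_j$ and $H^j$ for
the objects attached to $\Omega_j$. For a $p$-tuple $\xi$ in $\C^n$ and
$s\in Z$, set
$W_j(s)=df_j(s)\xi_1\wedge\cdots\wedge df_j(s)\xi_p$. Polarization gives
\begin{equation}\label{pol}
\sum_j\tilde\lambda_j\big(\pi(s),\ov{\pi(t)}\big)\,
H^j_{f_j(s),f_j(t)}\big(W_j(s),W_j(t)\big)
=\widetilde{\eta[\xi]}\big(\pi(s),\ov{\pi(t)}\big)
\end{equation}
on all of $Z\times Z$. Let $s',s''$ be sections of $\pi$ over a ball
$B_0\subset B\setminus E$, and put $F'=f\circ s'$, $F''=f\circ s''$. For
$z\in B_0$, add the identities (\ref{pol}) at $(s'(z),s'(z))$ and
$(s''(z),s''(z))$, and subtract those at the two mixed pairs. The
right-hand sides cancel. What remains is $\sum_j\lambda_j(z)\kappa_j=0$,
where $\kappa_j$ is the expression in Lemma~\ref{twopoint} for the $j$-th
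factor. Thus every $\kappa_j$ vanishes, for every $\xi$.

Fix $j$. At a generic $z\in B_0$, the rank of $dF'_j$ is at least $p$. Any
$\xi_1\notin\ker dF_j'(z)$ can then be completed to a tuple $\xi$ with
$W_j(s'(z))\ne0$. By Lemma~\ref{twopoint},
\[
\pa_z\big(\Phi_j(F'_j(z),F''_j(w))-\Phi_j(F'_j(z),F'_j(w))\big)=0
\]
holds for $w=z$, and hence on $B_0\times B_0$. Fix $w\in B_0$ and put
$y'=F_j'(w)$, $y''=F_j''(w)$. The holomorphic function
$\Phi_j(f_j(s),y'')-\Phi_j(f_j(s),y')$ of $s$ is constant on $s'(B_0)$,
and therefore on $Z$. Comparing its values at $s'(w)$ and $s''(w)$, we
find
\[
\Phi_j(y',y')+\Phi_j(y'',y'')-2\re\Phi_j(y',y'')=0.
\]
The left-hand side is Calabi's diastasis. It is positive for $y'\ne y''$
by the Cauchy-Schwarz inequality for the Bergman kernels. So $F'=F''$.

It follows that $f$ descends to $B\setminus E$. Being bounded, it extends
to a holomorphic map $F\colon B\to\ov\Omega$. Since $\Omega$ is convex,
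the maximum principle gives $F(B)\subset\Omega$.
\end{proof}

\section{Zariski closure of a graph over a field of functions}\label{Zar}

In this section $U$, $B$ and $k$ are as in Theorem~\ref{main}. We write
$\cM(V)$ for the field of meromorphic functions on a connected complex
manifold $V$, and regard $k$ as a subfield of $\cM(U)$. Let $J$ be a
finite tuple in $\cM(U)$, let $K=k(J)$, and let $t=(t_1,\ldots,t_d)$ be a
transcendence basis of $K$ over $k$ chosen among the entries of $J$.

\subsection{A smooth model of the closure}
We only need the following unramified part of the Zariski closure of the
graph of $J$.

\begin{Lem}\label{model}
There are a connected complex manifold $Z$, a holomorphic map
$(\pi,T)\colon Z\to B\times\C^d$, a field embedding
$\theta\colon K\to\cM(Z)$, and a holomorphic section $\iota$ of $\pi$ over
a ball $U_0\subset U$, such that:
\begin{enumerate}
\item[(i)] $(\pi,T)$ is a finite covering of the complement of a nowhere
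dense analytic subset of $B\times\C^d$;
\item[(ii)] $\theta(c)=c\circ\pi$ for $c\in k$, and $\theta(t)=T$;
\item[(iii)] $x:=\theta(J)$ is holomorphic on $Z$, and $x\circ\iota=J$.
\end{enumerate}
\end{Lem}

\begin{proof}
Identify $k(t)$ with the field $k(T)$ of rational functions. Let $u$ be a
primitive element of $K$ over $k(t)$, with monic minimal polynomial
$P\in k(T)[S]$. Write $J=R(t,u)$, where $R$ is a tuple in $k(T)[S]$.
Choose $\delta\in k[T]\setminus\{0\}$ such that $k[T,1/\delta]$ contains
the coefficients of $P$ and $R$ and the inverse of the discriminant of
$P$. Finitely many elements of $k$ occur in these expressions and in
$\delta$. Let $B'$ be the complement in $B$ of their polar sets. Then
\[
\widehat Z=\{(z,T,S)\in B'\times\C^d\times\C:
\delta(z,T)\ne0,\ P(z,T,S)=0\}
\]
is a finite covering of the connected set
$\{(z,T)\in B'\times\C^d:\delta(z,T)\ne0\}$. As $t$ is algebraically
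independent over $k$, we have $\delta(z,t(z))\not\equiv0$. Hence
$\iota(z)=(z,t(z),u(z))$ maps a suitable ball $U_0\subset U$
holomorphically into $\widehat Z$. Let $Z$ be the component containing
$\iota(U_0)$. The coordinate function $S$ on $Z$ is a root of $P$, so (ii)
and $\theta(u)=S$ define an embedding of $K=k(T)[S]/(P)$. Since
$x=R(T,S)$, (iii) holds.
\end{proof}

\subsection{Transfer of real identities to the closure}
The next lemma is standard. We include a proof because the image of the
map in question may lie in the singular set of the defining equation.

\begin{Lem}\label{comp}
Let $b$ be an algebraic holomorphic function on a domain in $\C^M$, and
let $x$ be a holomorphic map from a connected manifold $V$ into that
domain. Then $b\circ x$ is algebraic over $\C(x)\subset\cM(V)$.
\end{Lem}

\begin{proof}
Let $P(X,b(X))\equiv0$ with $P(X,S)$ a nonzero polynomial. Choose a
multi-index $\alpha$ of least length such that $Q(S)=(\pa_X^\alpha P)(x,S)$
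is nonzero in $\cM(V)[S]$. Apply $\pa_X^\alpha$ to the identity and
substitute $X=x$. Every term other than $Q(b\circ x)$ has a factor
$(\pa_X^\gamma\pa_S^iP)(x,b\circ x)$ with $|\gamma|<|\alpha|$, and this
factor is zero. Thus $Q(b\circ x)=0$.
\end{proof}

The following argument is that of \cite[\S6]{MMZ03}, in a holomorphic
setting.

\begin{Lem}\label{uniq}
Let $V\subset Z$ be open and connected, and let $\chi$ be a holomorphic
function on $V$ that is algebraic over $\theta(K)$. If $\chi\circ\iota$
vanishes on a nonempty open subset of $\iota^{-1}(V)$, then $\chi\equiv0$.
\end{Lem}

\begin{proof}
The function $\chi$ is algebraic over $\theta(k(t))$. Choose a nontrivial
relation $\sum_ic_i(\pi,T)\chi^i=0$ of least degree, with $c_i\in k[T]$.
If $\chi\not\equiv0$, then $c_0\ne0$. Composing with $\iota$ away from the
poles of the coefficients, we get $c_0(z,t(z))=0$ on an open set. This
contradicts the algebraic independence of $t$.
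\end{proof}

\begin{Pro}\label{transfer}
Let $z_0\in U_0$, let $a_1,\ldots,a_r\in\cA(k)$, and let $b_1,\ldots,b_r$
be real Nash functions near $J(z_0)$. If $\sum_la_l\cdot(b_l\circ J)=0$
near $z_0$, then $\sum_l(a_l\circ\pi)(b_l\circ x)=0$ near $\iota(z_0)$ in
$Z$.
\end{Pro}

\begin{proof}
For $s,s'$ in a small connected neighborhood $V$ of $\iota(z_0)$, set
\[
\Psi(s,s')=\sum_l\tilde a_l\big(\pi(s),\ov{\pi(s')}\big)\,
\tilde b_l\big(x(s),\ov{x(s')}\big).
\]
Since $a_l$ and $b_l$ are real, $\Psi(s',s)=\ov{\Psi(s,s')}$. For every
$s'\in V$, the function $\Psi(\cdot,s')$ is algebraic over $\theta(K)$, by
Lemma~\ref{comp} and the definition of $\cA(k)$. Polarizing the
hypothesis, we get $\Psi(\iota(z),\iota(w))=0$ for $z,w$ near $z_0$.
Lemma~\ref{uniq} gives $\Psi(s,\iota(w))=0$ for all $s\in V$. By symmetry
$\Psi(\iota(w),s)=0$, and a second application of Lemma~\ref{uniq} gives
$\Psi\equiv0$. In particular, $\Psi(s,s)=0$.
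\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Throughout this section the assumptions of Theorem~\ref{main} are in
force. Let $Y\subset\C^N$, $N=\sum N_j$, be the smallest complex-algebraic
set containing $F(U)$. We first need an equation for the boundary of
$Y\cap\Omega$.

\begin{Lem}\label{bdry}
There are holomorphic polynomials $\varphi_a,\psi_a$, $1\le a\le L$, on
$\C^N$ such that the functions $\varphi_a\circ F$ are linearly independent
over $\C$, $\psi_1\circ F\not\equiv0$, and
\[
\sum_{a=1}^L\varphi_a\,\ov{\psi_a}=0\quad\text{on}\quad
\Sigma:=\ov{Y\cap\Omega}\setminus\Omega.
\]
\end{Lem}

\begin{proof}
The set $\Sigma$ is the frontier of the semialgebraic set $Y\cap\Omega$.
Hence $\Sigma$ and its real Zariski closure have smaller real dimension
than $Y$ (see \cite[\S2.8]{BCR98}). So some polynomial $r(y,\bar y)$
vanishes on $\Sigma$ but not on all of $Y$. Among the monomials $y^\gamma$
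occurring in $r$, choose $\varphi_1,\ldots,\varphi_L$ whose restrictions
to $Y$ form a basis of the span of all their restrictions. Then
$r=\sum\varphi_a\ov{\psi_a}$ on $Y$ for suitable polynomials $\psi_a$, and
after renumbering $\psi_1|_Y\not\equiv0$. It remains to note that a
holomorphic polynomial vanishes on $F(U)$ only if it vanishes on $Y$.
\end{proof}

By linear independence, there are multi-indices
$\alpha_1,\ldots,\alpha_L$ for which the generalized Wronskian
$\det(\pa^{\alpha_b}(\varphi_a\circ F))$ does not vanish identically. Fix
an integer $\ell\ge1$ with $\ell\ge|\alpha_b|$ for all $b$. For each $j$,
choose a $p\times p$ minor $\Delta_j\not\equiv0$ of the Jacobian matrix of
$F_j$, and set
\begin{equation}\label{Delta}
\Delta=(\psi_1\circ F)\,
\det\big(\pa^{\alpha_b}(\varphi_a\circ F)\big)\,\Delta_1\cdots\Delta_m.
\end{equation}
We apply \S\ref{Zar} to
\[
J=\big((\pa^\alpha F)_{|\alpha|\le\ell},\
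(\pa^\alpha G)_{|\alpha|\le1},\ 1/\Delta\big).
\]
Let $K'=k\big((\pa^\alpha F)_{|\alpha|<\ell}\big)$, so that
$k(F)\subset K'\subset K$. We choose the transcendence basis $t$ in three
stages: a basis of $k(F)$ among the components of $F$ is completed by
derivatives of $F$ of order less than $\ell$ to a basis
$t_1,\ldots,t_{d'}$ of $K'$, and then by other entries of $J$ to a basis
of $K$. With $Z$, $\pi$, $T$, $\theta$ and $\iota$ as in
Lemma~\ref{model}, put
\[
f=\theta(F),\quad v_j=\theta(dF_j),\quad g=\theta(G),\quad w=\theta(dG),
\]
where $dF_j$ and $dG$ denote Jacobian matrices. These maps are holomorphic
on $Z$. Since $\theta$ preserves polynomial identities, $f(Z)\subset Y$.

In the local coordinates $(z,T)$, define holomorphic vector fields on $Z$
by
\[
D_i=\frac{\pa}{\pa z_i}+\sum_{a=1}^{d'}\theta(\pa_it_a)\frac{\pa}{\pa T_a},
\qquad 1\le i\le n.
\]
They need not commute; we write
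$D^\alpha=D_1^{\alpha^1}\cdots D_n^{\alpha^n}$ for
$\alpha=(\alpha^1,\ldots,\alpha^n)$.

\begin{Lem}\label{fields}
The $i$-th column of $v_j$ is $D_if_j$. At every point of $Z$, each $v_j$
has rank at least $p$, the function $\psi_1\circ f$ is nonzero, and the
matrix $\big(D^{\alpha_b}(\varphi_a\circ f)\big)$ is invertible.
\end{Lem}

\begin{proof}
As $k$ is stable under $\pa_i$, we have $\pa_iK'\subset K$. The two
derivations $D_i\circ\theta$ and $\theta\circ\pa_i$ from $K'$ to $\cM(Z)$
agree on $k$ and on $t_1,\ldots,t_{d'}$. Since $K'$ is algebraic over
$k(t_1,\ldots,t_{d'})$, they agree on $K'$. This proves the first
assertion. By induction on $|\alpha|$, it also gives
$D^\alpha(\varphi_a\circ f)=\theta(\pa^\alpha(\varphi_a\circ F))$ for
$|\alpha|\le\ell$. The images under $\theta$ of the factors in
(\ref{Delta}) are holomorphic on $Z$, and so is $\theta(1/\Delta)$. Hence
none of them has a zero.
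\end{proof}

Let $Z_0$ be the connected component of the open set $f^{-1}(\Omega)$ that
contains $\iota(U_0)$, and let $\pa Z_0$ be its boundary in $Z$. Then
\begin{equation}\label{exit}
f(\pa Z_0)\subset\Sigma.
\end{equation}
When evaluated on a constant $p$-tuple $\xi$, equation (\ref{eqG}) takes
the form required in Proposition~\ref{transfer}. Therefore
\begin{equation}\label{onZ}
\sum_j\lambda_j(\pi(s))\,(\omega_j^p)_{f_j(s)}[v_j(s)\xi]
=\eta_{\pi(s)}[\xi]+\beta_{g(s)}[w(s)\xi]
\end{equation}
for $s$ in a nonempty open subset of $Z_0$. Both sides are real-analytic
on $Z_0$, so (\ref{onZ}) holds for all $s\in Z_0$ and all $\xi$. Note that
the right-hand side is defined and continuous for all $s\in Z$.

\begin{Pro}\label{all}
We have $Z_0=Z$.
\end{Pro}

\begin{proof}
Let $\mathcal X$ be one of the real vector fields $\pm(D_i+\ov{D_i})$,
$\pm\sqrt{-1}\,(D_i-\ov{D_i})$. We claim that an integral curve
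$\gamma\colon[0,\tau]\to Z$ of $\mathcal X$ with $\gamma(0)\in Z_0$ stays
in $Z_0$.

On the compact set $\gamma([0,\tau])$, the functions $\lambda_j\circ\pi$
have a positive lower bound. By Lemma~\ref{fields}, so do the $p$-th
singular values of the $v_j$. The right-hand side of (\ref{onZ}) is bounded
on this set, uniformly in orthonormal $\xi$. All terms on the left are
nonnegative, so each of them is bounded as long as $\gamma$ is in $Z_0$.
By Lemma~\ref{lin}, the speed of $f_j\circ\gamma$ with respect to
$\omega_j$ is then bounded as well. Suppose that $\tau_1$ is the first
time at which $\gamma$ is not in $Z_0$. Each $f_j\circ\gamma$ has finite
length on $[0,\tau_1)$, and completeness gives
$f(\gamma(\tau_1))\in\Omega$. But $\gamma(\tau_1)\in\pa Z_0$, in
contradiction with (\ref{exit}). This proves the claim.

Thus the local flow of $\mathcal X$ preserves $Z_0$ in both time
directions, and consequently preserves $\pa Z_0$. If a smooth function
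$\rho$ on $Z$ vanishes on $\pa Z_0$, then so does $\mathcal X\rho$, and
hence so does each $D_i\rho$. By (\ref{exit}) and Lemma~\ref{bdry}, this
applies repeatedly to
$\rho=\sum_a(\varphi_a\circ f)\,\ov{\psi_a\circ f}$. Since the $D_i$
annihilate antiholomorphic functions, we obtain
\[
\sum_{a=1}^L D^{\alpha_b}(\varphi_a\circ f)\,\ov{\psi_a\circ f}=0
\quad\text{on }\pa Z_0,\qquad 1\le b\le L.
\]
By Lemma~\ref{fields}, there is no point of $Z$ at which all these
equations hold. Hence $\pa Z_0$ is empty, and $Z_0=Z$ because $Z$ is
connected.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Proposition~\ref{all}, $f$ takes values in the bounded set $\Omega$. If
some component of $F$ were transcendental over $k$, then $t_1$ would be a
component of $F$, and $T_1$ would be bounded on $Z$. This is impossible,
since the image of $(\pi,T)$ is dense in $B\times\C^d$. This proves (i).

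If $\beta=0$, we may take $G$ constant. The derivatives of a function
algebraic over $k$ are again algebraic over $k$, so (i) gives $d=0$.
Assertion (ii) now follows from Lemma~\ref{model} and
Proposition~\ref{all}.
\end{proof}

\section{Proofs of Theorems \ref{sym}, \ref{alg}, \ref{ext}, \ref{rel}}
\label{general}

\begin{proof}[Proof of Theorem {\rm\ref{alg}}]
Algebraicity can be checked on any nonempty open subset. We may thus
assume that $U$ is a ball and that the $\lambda_j$ and the coefficients of
$\eta$ have holomorphic polarizations on $U\times U^*$. Let $B=U$, and let
$k$ consist of the elements of $\cM(U)$ that are algebraic over $\C(z)$.
This field is stable under differentiation. By Lemma~\ref{comp}, the
hypotheses of Theorem~\ref{main} hold with $\beta=0$. Hence $F$ is
algebraic over $k$, and therefore over $\C(z)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{rel}}]
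Suppose that $F^*\omega^p=G^*\beta$. Apply Theorem~\ref{main} on a
coordinate ball with $m=1$, $\lambda_1=1$, $\eta=0$ and $k=\C$. The
components of $F$ are algebraic over $\C$, hence constant. This
contradicts the assumption on the rank.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{ext}}]
Cover $X$ by coordinate balls $B$ such that the $\lambda_j$ and the
coefficients of $\eta$ have holomorphic polarizations on $B\times B^*$.
Consider a germ of a solution of (\ref{eq}) at any point of such a ball.
Theorem~\ref{main}~(ii), with $k=\cM(B)$, continues it to a map
$f\colon Z\to\Omega$. The equation and the rank condition persist under
analytic continuation, so Proposition~\ref{single} applies. It shows that
the germ extends to a holomorphic map $B\to\Omega$, which is again a
solution. Hence $F$ can be continued, with values in $\Omega$, along every
path in $X$. The monodromy theorem completes the proof.
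\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sym}}]
By \S\ref{bsd} and Theorems~\ref{alg} and~\ref{ext}, $F$ extends to an
algebraic holomorphic map $D\to\Omega$ satisfying (\ref{eq}). Let $\Gamma$
be the irreducible $n$-dimensional algebraic set containing its graph
$\Gamma_F$. Let $\Gamma'\subset\Gamma$ be the Zariski open set of smooth
points at which the projection to $\C^n$ is locally biholomorphic. Then
$\Gamma_F\cap\Gamma'$ is dense in $\Gamma_F$ and open in $\Gamma'$.

Suppose that $F$ is not proper. Then a sequence in $\Gamma_F\cap\Gamma'$
converges to a point $(b,y)\in\pa D\times\Omega$. Some irreducible
component $\Gamma_1$ of the analytic set $\Gamma\cap(\C^n\times\Omega)$
contains a subsequence, and hence contains $(b,y)$. The set
$\Gamma_1'=\Gamma_1\cap\Gamma'$ is connected and dense in $\Gamma_1$, and
$S=\Gamma_F\cap\Gamma_1'$ is a nonempty open subset of it.

We claim that $S$ is also closed in $\Gamma'_1$. Let
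$(z_\nu,F(z_\nu))\in S$ converge to $(z^*,y^*)\in\Gamma_1'$. Near this
limit, $\Gamma$ is the graph of a holomorphic map into $\Omega$, which
agrees with $F$ near $z_\nu$ for large $\nu$. By (\ref{eq}), the
coefficients of $\omega_D^p$ at $z_\nu$ remain bounded. In view of (S1)
and (S2), this forces $z^*\in D$. Hence $(z^*,y^*)\in S$, as claimed.

It follows that $S=\Gamma_1'$, so $\Gamma_1\subset\ov D\times\Omega$. As
$D$ is convex, there is a linear function $\Lambda$ on $\C^n$ with
$\re\Lambda<\re\Lambda(b)$ on $D$. On $\Gamma_1$, the function
$\re\Lambda(z)$ is nonconstant and attains its maximum at $(b,y)$. This
contradicts the maximum principle, so $F$ is proper.
\end{proof}

\end{document}
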